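# Completeness of normed algebras of differentiable functions on polynomially convex plane sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dales and Feinstein proved that the completeness of $(D^{(1)}(X),\|\cdot\|)$ is equivalent to the pointwise regularity of $X$ for three classes of compact plane sets, using a different construction for each class. They also found a radially self-absorbing set for which the algebra is incomplete. We obtain these results from one short argument, which proves the equivalence for every connected, polynomially convex, compact plane set with more than one point.

## 1. Introduction

In what follows, a *continuum* is a connected, compact subset of $\mathbb C$ with more than one point, and a *domain* is a non-empty, connected, open subset of $\mathbb C$.

For a continuum $X$, the continuously complex-differentiable functions on $X$ form a normed algebra $D^{(1)}(X)$. An argument of Dales and Davie [2] shows that this algebra is complete when $X$ is pointwise regular. Dales and Feinstein [3] conjectured the converse. Their main result establishes it for star-shaped sets, for Jordan arcs, and for rectifiably connected, polynomially convex sets with empty interior. They also gave a radially self-absorbing set with an incomplete algebra, answering a question of Bland and Feinstein [1]. Completeness was later studied by operator-theoretic methods by Hoffmann [5], and the real-variable analogue of the conjecture was proved by Frerick, Loosveldt and Wengenroth [4].

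We shall prove the conjecture for all polynomially convex continua (Theorem 5.2), and recover the three cases and the example. The other topics of [3], such as naturality and $\mathcal F$-derivatives, will not concern us.

The proof in [3] first removes the term $|f|_X$ from a uniform boundedness estimate, using a lemma on functions with zero derivative and a compactness argument in $C(X)$. It then produces test functions in three ways: from Lavrentiev's theorem, by patching quadratics along an arc, and by placing branches of $z^{1+\mathrm i}$ in the dents of a set. Here a direct estimate (Lemma 3.1) replaces the first step, and a single integral formula (Lemma 4.1) replaces all three constructions. There is no division into cases, and no polynomial approximation.

The inequality in Lemma 4.1 is due to MacMahon [6, Theorem 1.2], and a version for interior diameters was obtained earlier by Smith, Stolyarov and Volberg [8]. Both papers approximate the argument of the derivative of a conformal map, bound the imaginary part of the approximant, and exponentiate. We keep MacMahon's strip and Gaussian kernel, but smooth the unit tangent itself. Since this function is bounded, the lemma can be proved in full in a few lines.

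## 2. Preliminary definitions and results

Let $X$ be a continuum, and write $|f|_X$ for the uniform norm of $f$ on $X$. The algebra $D^{(1)}(X)$ consists of the functions $f:X\to\mathbb C$ for which
$$f'(z)=\lim_{w\to z,\ w\in X}\frac{f(w)-f(z)}{w-z}$$
exists at each $z\in X$ and is continuous in $z$. It always carries the norm $\|f\|=|f|_X+|f'|_X$.

We write $|\gamma|$ for the length of a path $\gamma$.

**Definition 2.1.** A continuum $X$ is *pointwise regular* if each $z\in X$ has a constant $k_z>0$ such that every $w\in X$ can be joined to $z$ by a path $\gamma$ in $X$ with $|\gamma|\le k_z|z-w|$.

The *hull* $\widehat X$ is the union of $X$ and the bounded components of $\mathbb C\setminus X$, and $X$ is *polynomially convex* if $\widehat X=X$. The set $X$ is *radially self-absorbing* if $X\subseteq\operatorname{int}(sX)$ for each $s>1$.

We shall use the uniform boundedness principle, Ascoli's theorem and the Riemann mapping theorem. We also need Bieberbach's inequality [7, Theorem 14.14]: if $F$ is analytic and injective on the open unit disc $\mathbb D$, then
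$$|F''(0)|\le 4|F'(0)|. \tag{2.1}$$

The easy half of the equivalence goes back to [2]. We include a proof, with the mean value inequality obtained as in [4].

**Proposition 2.2.** *Let $X$ be a pointwise regular continuum. Then $D^{(1)}(X)$ is complete.*

*Proof.* Let $f\in D^{(1)}(X)$, let $M>|f'|_X$, and let $\gamma:[0,L]\to X$ be parametrized by arc length. There is a largest $s\in[0,L]$ with $|f(\gamma(s))-f(\gamma(0))|\le Ms$, and differentiability at $\gamma(s)$ rules out $s<L$. Hence
$$|f(w)-f(z)|\le k_z|f'|_X|w-z|\qquad(z,w\in X). \tag{2.2}$$

Let $(f_n)$ be a Cauchy sequence in $D^{(1)}(X)$, and let $f$ and $g$ be the uniform limits of $(f_n)$ and $(f_n')$. Fix $z\in X$. The functions $w\mapsto (f_n(w)-f_n(z))/(w-z)$, given the value $f_n'(z)$ at $z$, are continuous on $X$. By (2.2), applied to $f_n-f_m$, they converge uniformly. Their limit is therefore continuous at $z$, which says that $f'(z)=g(z)$. Thus $f_n\to f$ in $D^{(1)}(X)$. $\square$

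## 3. A consequence of the completeness of $D^{(1)}(X)$

The next estimate is contained in [3, Theorem 9.3]. Its starting point (3.1) is the standard one, credited in [3] to Dales and to Honary and Mahyar. From there we use a chain argument of the kind familiar from Harnack's inequality. The exponentials below play the part of the powers in [3, Lemma 9.2].

**Lemma 3.1.** *Let $X$ be a continuum such that $D^{(1)}(X)$ is complete. Then each $z\in X$ has a constant $B_z>0$ such that*
$$|f(w)-f(z)|\le B_z|w-z|$$
*for all $w\in X$ and all $f\in D^{(1)}(X)$ with $|f'|_X\le1$.*

*Proof.* For each $z\in X$, the continuous linear functionals $f\mapsto(f(w)-f(z))/(w-z)$, where $w\in X\setminus\{z\}$, are pointwise bounded. By uniform boundedness, there exists $A_z>0$ with
$$|f(w)-f(z)|\le A_z\|f\|\,|w-z|\qquad(w\in X,\ f\in D^{(1)}(X)). \tag{3.1}$$
Cover $X$ by finitely many of the sets $\{w\in X:|w-z|<1/(16A_z)\}$, say $V_1,\dots,V_N$. Each function of norm at most $2$ has oscillation at most $1/4$ on each $V_j$.

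Suppose that $|f'|_X\le1$, and set $m=\min_X\operatorname{Re}f$ and $h=\operatorname{Re}f-m$. For $t\ge1$, the function
$$g=2^{(m-f)/t}\in D^{(1)}(X)$$
satisfies $|g'|\le|g|=2^{-h/t}\le1$, and so $\|g\|\le2$. Thus, if $|g|\ge1/2$ at one point of $V_j$, then $|g|\ge1/4$ throughout $V_j$. In other words, *if $h\le t$ at one point of $V_j$, then $h\le2t$ throughout $V_j$.*

Since $X$ is connected, any two of the sets $V_j$ are linked by a chain of at most $N$ of them, each meeting the next. Starting at a zero of $h$ with $t=1$, we obtain $0\le h\le2^N$ on $X$. The same reasoning applies to $\mathrm if$, and so $\|f-f(z)\|\le2^{N+1}+1$ for each $z\in X$. Now apply (3.1) to $f-f(z)$, and take $B_z=(2^{N+1}+1)A_z$. $\square$

## 4. Test functions on simply connected domains

We next construct functions with bounded derivative which detect the length of a path. Set $K=3\mathrm e^{16}$.

**Lemma 4.1.** *Let $z$ and $w$ be distinct points of a bounded, simply connected domain $U$. Then there are a path $\gamma$ from $z$ to $w$ in $U$ and an analytic function $f$ on $U$ such that $|f'|\le1$ on $U$ and*
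$$|\gamma|\le K|f(w)-f(z)|.$$

*Proof.* Let $S=\{\zeta\in\mathbb C:|\operatorname{Im}\zeta|<4\}$. Composing the map $\zeta\mapsto\tanh(\pi\zeta/16)$ of $S$ onto $\mathbb D$ with a suitably normalized Riemann map gives a conformal map $\varphi$ of $S$ onto $U$ with $\varphi(0)=z$ and $\varphi(b)=w$ for some $b>0$. Set $\gamma=\varphi|_{[0,b]}$.

For $t\in\mathbb R$, inequality (2.1) with $F(\zeta)=\varphi(t+4\zeta)$ gives $|\varphi''(t)|\le|\varphi'(t)|$. Hence the unimodular function $\sigma=|\varphi'|/\varphi'$ on $\mathbb R$ satisfies $|\sigma'|=|\operatorname{Im}(\varphi''/\varphi')|\le1$. Define
$$G(\zeta)=\frac1{\sqrt\pi}\int_{-\infty}^{\infty}\mathrm e^{-(\zeta-s)^2}\sigma(s)\,\mathrm ds\qquad(\zeta\in\mathbb C).$$
For $\zeta=x+\mathrm iy$, the integrand has modulus $\mathrm e^{y^2}\mathrm e^{-(x-s)^2}$. Thus $G$ is entire, and $|G|\le\mathrm e^{16}$ on $S$. Further,
$$|G(t)-\sigma(t)|\le\frac1{\sqrt\pi}\int_{-\infty}^\infty\mathrm e^{-(t-s)^2}|t-s|\,\mathrm ds=\frac1{\sqrt\pi}<\frac23\qquad(t\in\mathbb R).$$
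Since $\sigma\varphi'=|\varphi'|$, it follows that $\operatorname{Re}(G\varphi')\ge|\varphi'|/3$ on $\mathbb R$.

Let $f$ be a primitive of $\mathrm e^{-16}\,G\circ\varphi^{-1}$ on $U$. Then $|f'|\le1$, and
$$\operatorname{Re}\bigl(f(w)-f(z)\bigr)=\mathrm e^{-16}\int_0^b\operatorname{Re}\bigl(G(t)\varphi'(t)\bigr)\,\mathrm dt\ge\frac{|\gamma|}{K},$$
as required. $\square$

## 5. Conditions for the completeness of $D^{(1)}(X)$

We now combine the two lemmas. The device of taking a limit of paths in shrinking neighbourhoods is used for the real-variable problem in [4], where the argument is adapted from one of Hörmander.

**Theorem 5.1.** *Let $X$ be a continuum such that $D^{(1)}(X)$ is complete, and let $z\in X$. Then every $w\in X$ can be joined to $z$ by a path in $\widehat X$ of length at most $KB_z|z-w|$.*

*Proof.* We may suppose that $w\ne z$. For $n\in\mathbb N$, consider the compact subset
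$$\{\zeta\in\mathbb C:\operatorname{dist}(\zeta,X)\ge1/n\}\cup\{\infty\}$$
of the Riemann sphere. Let $E_n$ be its component containing $\infty$, and let $U_n$ be the component of $\mathbb C\setminus E_n$ containing $X$. The complement of $U_n$ in the sphere consists of $E_n$ and domains whose boundaries lie in $E_n$, and so it is connected. Thus $U_n$ is a bounded, simply connected domain.

Let $\gamma_n$ and $f_n$ be given by Lemma 4.1 for $U_n$. Lemma 3.1 applies to $f_n|_X$, and so
$$|\gamma_n|\le K|f_n(w)-f_n(z)|\le KB_z|z-w|=:L.$$
Parametrize each $\gamma_n$ on $[0,1]$ with constant speed, so that it is $L$-Lipschitz. By Ascoli's theorem, a subsequence converges uniformly to an $L$-Lipschitz path $\gamma$ from $z$ to $w$. In particular, $|\gamma|\le L$.

Take $a\in\mathbb C\setminus\widehat X$. A small closed disc centred at $a$, together with a path from $a$ to $\infty$ avoiding $X$, forms a connected set at positive distance from $X$. For all large $n$, this disc lies in $E_n$, and so $\gamma_n$ misses it. Hence $\gamma$ misses $a$, and so $\gamma$ is a path in $\widehat X$. $\square$

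When $\widehat X=X$, Theorem 5.1 and Proposition 2.2 together give the main theorem.

**Theorem 5.2.** *Let $X$ be a polynomially convex continuum. Then $D^{(1)}(X)$ is complete if and only if $X$ is pointwise regular.* $\square$

The three cases of Dales and Feinstein [3, Theorems 10.2, 10.5 and 10.14] follow at once.

**Corollary 5.3.** *Let $X$ be a continuum which is star-shaped, or is a Jordan arc, or is polynomially convex with empty interior. Then $D^{(1)}(X)$ is complete if and only if $X$ is pointwise regular.*

*Proof.* In each case $X$ is polynomially convex. Indeed, a point outside a star-shaped set is joined to $\infty$, off the set, by the ray pointing away from a star-centre, and it is classical that a Jordan arc does not separate the plane. $\square$

In the third case, rectifiable connectedness is no longer assumed. In the second, note that a path in a Jordan arc which joins its endpoints is at least as long as the arc. Thus a non-rectifiable Jordan arc is never pointwise regular, and its algebra is incomplete.

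We now recover the answer to the question of Bland and Feinstein, using a variant of the dented disc of [3, Example 10.13].

**Example 5.4.** Define a continuous function $R:[0,2\pi]\to[1,2]$ by
$$R(\theta)=2-\sqrt\theta\,|\sin(\pi/\theta)|\qquad(0<\theta\le1),$$
with $R(\theta)=2$ otherwise, and set
$$X=\{r\mathrm e^{\mathrm i\theta}:0\le\theta\le2\pi,\ 0\le r\le R(\theta)\}.$$
Since $R$ is continuous and positive, with $R(0)=R(2\pi)$, the set $X$ is a star-shaped, radially self-absorbing continuum.

For $n\in\mathbb N$, set $w_n=2\mathrm e^{\mathrm i/n}\in X$ and $\theta_n=1/(n+\frac12)$. The line $\mathrm e^{\mathrm i\theta_n}\mathbb R$ separates $2$ from $w_n$, and each point of $X$ on this line has real part at most $R(\theta_n)=2-\sqrt{\theta_n}$. Every path from $2$ to $w_n$ in $X$ therefore has length at least $\sqrt{\theta_n}$, whereas $|2-w_n|\le2/n$. Since $n\sqrt{\theta_n}\to\infty$, the set $X$ is not pointwise regular, and so $D^{(1)}(X)$ is incomplete. $\square$

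**Remark 5.5.** Theorem 5.1 also contains the criterion for dents in [3, Theorem 10.12], where the continuum $X$ need not be polynomially convex. There one has points $z,w_n\in X$ and closed half-lines $L_n$, disjoint from $X$, whose endpoints $a_n$ satisfy $|z-w_n|=o(|z-a_n|)$. The segment $[z,w_n]$ meets $L_n$ and lies in the closed half-plane bisected by $L_n$.

Since $L_n$ misses $\widehat X$, a path from $z$ to $w_n$ in $\widehat X$ must meet the opposite half-line from $a_n$, and so it has length at least $|z-a_n|$. Hence $D^{(1)}(X)$ is incomplete.

## 6. Open questions

Our argument produces paths in $\widehat X$, and so it does not settle the full conjecture of [3].

1. Can the paths in Theorem 5.1 always be chosen in $X$, possibly with larger constants?
2. Does Lemma 4.1 hold, with some absolute constant, for all bounded domains?

A positive answer to the second question would answer the first, on taking $U_n$ to be the $1/n$-neighbourhood of $X$.
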